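\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\skl}{\operatorname{sl}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{frontmatter}

\title{The $(s,s+d,\dots,s+pd)$-core partitions and the rational $q$-Motzkin numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

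\begin{abstract}
Cho, Huh, and Sohn counted the $(s,s+d,\dots,s+pd)$-core partitions. We prove a $q$-analogue of their theorem for all coprime $s,d$ and all $p$. Each core is weighted by a count of subspaces over $\F_q$, which turns out to be a polynomial with value $1$ at $q=1$, and the total weight is an explicit $q$-multinomial sum. The case $p=1$ gives an elementary proof of the skew length formula for the rational $q$-Catalan numbers. The theorem extends to all moduli $t_0,\dots,t_p$ such that $\gcd(t_0,t_1)=1$ and $t_i$ divides $t_{i-1}+t_{i+1}$. We also show that, for arbitrary moduli, the weights need not be polynomials.
\end{abstract}

\begin{keyword}
simultaneous core partitions \sep $q$-analogues \sep skew length \sep rational Motzkin paths \sep $q$-Kreweras numbers
\MSC[2020] 05A17 \sep 05A30 \sep 15B33
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\la$ be a partition, and let $\ell(\la)$ be its number of parts. The hook of a box in the Young diagram of $\la$ consists of that box, the boxes below it, and the boxes to its right. The hook lengths in the first column form the \emph{beta-set} $\beta(\la)$. We put $\Delta_\la=\N\setminus\beta(\la)$, where $\N=\{0,1,2,\dots\}$. For instance, $\la=(3,1)$ has $\beta(\la)=\{4,1\}$ and $\Delta_\la=\{0,2,3,5,6,\dots\}$. The row that begins with the hook length $c$ has the hook lengths $c-a$, where $a\in\Delta_\la$ and $a<c$ (see \cite[Section 2.7]{JK}).

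A partition in which the hook length $t$ does not occur is a \emph{$t$-core}. Thus $\la$ is a $t$-core exactly when $\Delta_\la+t\subseteq\Delta_\la$. If this holds for all $t$ in a set $S\subseteq\N$, we call $\la$ an \emph{$S$-core}. Anderson \cite{Anderson} proved that there are $\frac1{s+t}\binom{s+t}{s}$ $(s,t)$-cores when $s$ and $t$ are coprime. Special arithmetic progressions were treated by Yang--Zhong--Zhou \cite{YZZ}, Amdeberhan--Leven \cite{AL}, Wang \cite{Wang}, and Baek--Nam--Yu \cite{BNY}. Cho--Huh--Sohn then settled all of them by a bijection with rational Motzkin paths.

\begin{thm}\cite[Theorem 1.5]{CHS}\label{thm:CHS}
If $s$ and $d$ are coprime positive integers and $p\ge2$, then there are exactly
\[
\frac1{s+d}\binom{s+d}{d}+\sum_{k=1}^{\lfloor s/2\rfloor}\sum_{j=0}^{k-1}\frac1{k+d}\binom{k+d}{k-j}\binom{k-1}{j}\binom{s+d-j(p-2)-1}{2k+d-1}
\]
$(s,s+d,\dots,s+pd)$-cores, where $\binom nm=0$ for $n<m$.
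\end{thm}

Later, Cho--Huh \cite{CH} studied the self-conjugate cores of this family, and Keith--Nath--Sellers \cite{KNS} studied the limit of large $p$.

For two moduli, much more than the number is known. Write $[n]=1+q+\dots+q^{n-1}$, and use square brackets for $q$-multinomial coefficients. Let $\la$ be an $(s,t)$-core. In each residue class modulo $s$ that meets $\beta(\la)$, take the largest element of $\beta(\la)$ and mark its row. The \emph{skew length} $\skl(\la)$ is the number of boxes in marked rows with hook length less than $t$. The next result was conjectured by Armstrong--Hanusa--Jones \cite[Conjecture 2.8]{AHJ}. It is a specialization of Mellit's rational shuffle theorem (see also \cite{GLWX}).

\begin{thm}\cite{AHJ,Mellit}\label{thm:AHJ}
For coprime positive integers $s<t$, the sum of $q^{\ell(\la)+\skl(\la)}$ over all $(s,t)$-cores is
\[
\frac1{[s+t]}\qb{s+t}{s}.
\]
\end{thm}

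Our aim is a common generalization of Theorems \ref{thm:CHS} and \ref{thm:AHJ}. We obtain it by replacing the set $\Delta_\la$ with a subspace.

\begin{defn}
Let $q$ be a prime power, $\F=\F_q$, and $O=\F[[z]]$. A \emph{lattice} is an $\F$-subspace $M\subseteq\F((z))$ with $z^nO\subseteq M\subseteq z^{-n}O$ for some $n$. Let $v(M)$ be the set of orders of its nonzero elements. We say that $M$ has \emph{shape} $\la$ if $v(M)=\Delta_\la$. For $S\subseteq\N$, let $N^S_\la(q)$ be the number of lattices $M$ of shape $\la$ such that $z^tM\subseteq M$ for all $t\in S$.
\end{defn}

The lattices of shape $\la$ form a Schubert cell, and $N^S_\la(q)\neq0$ exactly when $\la$ is an $S$-core. For two coprime moduli, the lattices in question are the points of the local factor of a compactified Jacobian. In that case $N^S_\la(q)=q^{\skl(\la)}$, by work of Lusztig--Smelt \cite{LS}, Piontkowski \cite{Piontkowski}, and Gorsky--Mazin \cite{GM}. Huang--Jiang--Oblomkov \cite{HJO} recently treated modules of higher rank, again for two moduli. Our main result allows any number of moduli.

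\begin{thm}\label{thm:main}
Let $s$ and $d$ be coprime positive integers, let $p\ge1$, and let $S=\{s,s+d,\dots,s+pd\}$. For each $S$-core $\la$, the function $N^S_\la(q)$ is a polynomial with integer coefficients, and $N^S_\la(1)=1$. Moreover,
\begin{equation}\label{eq:main}
\sum_{\la\ \text{an $S$-core}}q^{\ell(\la)}N^S_\la(q)
=\sum_{\substack{n_1\ge\dots\ge n_p\ge0\\ n_1+\dots+n_p=s}}
\frac{q^{\sum_{j=2}^p n_j(n_j+d)}}{[n_1+n_p+d]}
\qb{n_1+n_p+d}{n_1-n_2,\ \dots,\ n_{p-1}-n_p,\ n_p,\ n_p+d}.
\end{equation}
\end{thm}

We call the right side a \emph{rational $q$-Motzkin number}. At $q=1$ it counts the cores of Theorem \ref{thm:CHS}, and for $p=1$ the identity is Theorem \ref{thm:AHJ}. Neither theorem is used in the proof. For $p=2$ we get a $q$-analogue of Wang's formula \cite{Wang}, namely
\[
\frac1{[s+d]}\sum_{k=0}^{\lfloor s/2\rfloor}q^{k(k+d)}\qb{s+d}{k,\ k+d,\ s-2k}.
\]
As an illustration, the $(3,5,7)$-cores $\emptyset$, $(1)$, $(2)$, $(1,1)$, $(3,1)$, $(2,1,1)$ have $N^S_\la(q)=1,q,q^2,q^2,q^3,q^3$, respectively. Both sides of \eqref{eq:main} equal $1+q^2+q^3+q^4+q^5+q^6$.

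The proof moves the moduli through a one-parameter family, and it gives a formula for every member. For real $\theta<d/s$, consider the semigroup
\[
S_\theta=\{is+jd:\ i\in\Z,\ j\in\N,\ i+j\theta\ge0\}\subseteq\N.
\]
Let $\nu$ be a partition of $s$ with $k$ parts, of which $m_j$ are equal to $j$, and let $(n_1,n_2,\dots)$ be its conjugate. Put
\[
e=d-\sum_{i=1}^k\lceil\nu_i\theta\rceil,\qquad
Q_\theta(\nu)=\sum_{j,j'\ge1}n_jn_{j'}\bigl(\lceil(j-j'+1)\theta\rceil-\lceil(j-j')\theta\rceil\bigr).
\]
Define $\Kr_\theta(\nu)=0$ if $e<0$, and otherwise
\[
\Kr_\theta(\nu)=\frac{q^{\,sd-Q_\theta(\nu)-ek-\sum_{j<j'}m_jm_{j'}}}{[k+e]}\qb{k+e}{e,\ m_1,\ m_2,\ \dots}.
\]
For $0<\theta<1/s$, these are the type $A$ $q$-Kreweras numbers of Reiner--Sommers \cite{RS}.

\begin{thm}\label{thm:general}
Let $s$ and $d$ be coprime positive integers, and let $\theta<d/s$ be a rational number with denominator $r$ in lowest terms. For each $S_\theta$-core $\la$, we have $N^{S_\theta}_\la(q)\in\Z[q]$ and $N^{S_\theta}_\la(1)=1$. Moreover,
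\begin{equation}\label{eq:general}
\sum_{\la\ \text{an $S_\theta$-core}}q^{\ell(\la)}N^{S_\theta}_\la(q)=\sum_{\nu\vdash s,\ \nu_1\le r}\Kr_\theta(\nu).
\end{equation}
\end{thm}

Section \ref{sec:count} proves \eqref{eq:main} and \eqref{eq:general} for every prime power $q$. Section \ref{sec:revisit} gives a formula for each weight, which yields the assertions about polynomials. There we also show that Theorem \ref{thm:general} covers all moduli $t_0,\dots,t_p$ with $\gcd(t_0,t_1)=1$ and $t_i\mid t_{i-1}+t_{i+1}$, and that its first assertion fails for arbitrary moduli.

\section{Counting stable lattices}\label{sec:count}

Fix coprime positive integers $s,d$, and put $x=z^s$ and $u=z^d$. A lattice $M$ is \emph{$\theta$-stable} if $z^tM\subseteq M$ for all $t\in S_\theta$. It is \emph{normalized} if $\min v(M)=0$. A normalized lattice has a shape $\la$, and we write $\ell(M)=\dim O/M=\ell(\la)$. The left side of \eqref{eq:general} is the sum of $q^{\ell(M)}$ over all normalized $\theta$-stable lattices.

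We split this sum according to a partition of $s$ and follow the pieces as $\theta$ decreases from $d/s$. The idea of moving a slope across critical rational values appears, for partition statistics, in Loehr--Warrington \cite{LW}.

\subsection{The type of a lattice}

Let $\theta<d/s$, and let $M$ be a lattice with $xM\subseteq M$. For real $t$, define
\[
M^t_\theta=\sum_{0\le j<s,\ i+j\theta\ge t}x^iu^jM,\qquad
M^{>t}_\theta=\sum_{0\le j<s,\ i+j\theta>t}x^iu^jM.
\]
Only the least $i$ matters for each $j$, so these are lattices. Since $u^s=x^d$ and $d>s\theta$, the sums do not change if we allow all $j\ge0$. Hence $M$ is $\theta$-stable if and only if $M^0_\theta=M$. We also have
\[
xM^t_\theta=M^{t+1}_\theta,\qquad uM^t_\theta\subseteq M^{t+\theta}_\theta,\qquad u^sM^t_\theta\subseteq M^{>t+s\theta}_\theta.
\]
Identify the quotients $M^t_\theta/M^{>t}_\theta$ for $t$ and $t+1$ by means of $x$, and form the graded space
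\[
V_\theta(M)=\bigoplus_{t\in\mathbb R/\Z}M^t_\theta/M^{>t}_\theta.
\]
Its dimension is $\dim M^0_\theta/xM^0_\theta=s$. Multiplication by $u$ induces an operator $y$ of degree $\theta$ with $y^s=0$. As an $\F[y]$-module, $V_\theta(M)$ is generated by the image of $M$ in degree $0$.

\begin{defn}
The \emph{$\theta$-type} of a $\theta$-stable lattice $M$ is the partition of $s$ given by the Jordan blocks of $y$ on $V_\theta(M)$. Let $W_\theta(\nu)$ be the sum of $q^{\ell(M)}$ over all normalized $\theta$-stable lattices of $\theta$-type $\nu$.
\end{defn}

If $\theta$ is irrational, the degrees $j\theta$ are distinct modulo $\Z$. The conjugate of the $\theta$-type is then given by
\begin{equation}\label{eq:type}
n_{j+1}=\dim\,(u^jM+M^{>j\theta}_\theta)/M^{>j\theta}_\theta\qquad(0\le j<s).
\end{equation}
Call a rational number a \emph{wall} if its denominator is at most $s$. For irrational $\theta$, stability, the type, and $\Kr_\theta$ depend only on the integers $\lceil j\theta\rceil$ with $|j|\le s$. They are therefore constant between consecutive walls.

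Now let $\theta<d/s$ be rational with denominator $r$. Choose irrational numbers $\theta_-<\theta<\theta_+$ such that $[\theta_-,\theta_+]$ contains no wall except possibly $\theta$. For integers $i,j$ with $|j|\le s$,
\begin{equation}\label{eq:sign}
i+j\theta_\pm>0\quad\Longleftrightarrow\quad i+j\theta>0,\ \text{ or }\ i+j\theta=0\text{ and }\pm j>0.
\end{equation}
The degrees occurring in $V_\theta(M)$ are multiples of $\theta$. We therefore regard this module as graded by $\Z/r\Z$, with $\deg y=1$.

Let $V$ be a finite-dimensional $\F[y]$-module graded in this way, with degree zero part $V^0$. A subspace $U\subseteq V^0$ is \emph{generating} if $\F[y]U=V$. Its \emph{Krylov type} is the partition whose conjugate satisfies
\[
n_1+\dots+n_{j+1}=\dim(U+yU+\dots+y^jU)\qquad(j\ge0).
\]
The sequence $(n_1,n_2,\dots)$ is also called the profile of $U$ (see \cite{CT,PR}).

\begin{lem}\label{lem:wall}
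With this notation, the following hold.
\begin{enumerate}
\item[(a)] A lattice is $\theta_+$-stable if and only if it is $\theta$-stable, and then its two types agree.
\item[(b)] The map $M\mapsto(L,U)=(M^0_\theta,\,M/M^{>0}_\theta)$ is a bijection from the $\theta_-$-stable lattices to the pairs consisting of a $\theta$-stable lattice $L$ and a generating subspace $U$ of $V=V_\theta(L)$. The $\theta_-$-type of $M$ is the Krylov type of $U$.
\item[(c)] In {\rm(b)}, $M$ is normalized if and only if $L$ is, and then $\ell(M)=\ell(L)+\dim V^0-\dim U$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:sign}, we have $M^0_{\theta_+}=M^0_\theta$ and $M^0_{\theta_-}=M+M^{>0}_\theta$. This proves the first claim of (a), and it shows that $M$ is $\theta_-$-stable exactly when $M^{>0}_\theta\subseteq M$.

For such an $M$, the lattice $L=M^0_\theta$ satisfies $L^t_\theta=M^t_\theta$ for all $t$. Hence $(L,U)$ is a pair as in (b), and it determines $M$. Conversely, given a pair $(L,U)$, let $M$ be the inverse image of $U$ in $L$. Then $xM\subseteq L^{>0}_\theta\subseteq M$. Because $U$ is generating, $L^t_\theta=M^t_\theta+L^{t+1/r}_\theta$ for all $t\in\frac1r\Z$. Iteration gives $L^t_\theta=M^t_\theta+x^nL^t_\theta$ for all $n\ge0$, so $L^t_\theta=M^t_\theta$. Thus $M$ is $\theta_-$-stable and maps to $(L,U)$.

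Next we compute the types. Let $M$ be $\theta_\pm$-stable, and let $U$ be its image in the degree zero part of $V=V_\theta(M)$. By \eqref{eq:sign}, the lattice $M^{>j\theta_\pm}_{\theta_\pm}$ lies between $M^{>j\theta}_\theta$ and $M^{j\theta}_\theta$. Its image in their quotient is the sum of the spaces $y^{j'}U$ with $j'\ge0$, $j'\equiv j\pmod r$, and $\pm(j'-j)>0$. The spaces $y^{j'}U$ with $j'\not\equiv j$ lie in other degrees. So \eqref{eq:type} is the dimension of $y^jU$ modulo $\sum_{\pm(j'-j)>0}y^{j'}U$. For the sign $+$ this is $\dim y^jV/y^{j+1}V$, and for the sign $-$ it gives the Krylov type. This completes (a) and (b).

Part (c) follows from $M\subseteq L\subseteq OM$ and $L/M\cong V^0/U$.
\end{proof}

\subsection{Unimodular matrices and generating subspaces}

Let $D_1,\dots,D_k$ be nonnegative integers with sum $D$. Let $\mathcal U$ be the set of $k\times k$ matrices $\Psi$ over $\F[w]$ such that $\det\Psi\in\F^\times$ and the $i$th row $\Psi_i$ has degree at most $D_i$. Let $T(\Psi)$ be the matrix whose $i$th row is the coefficient of $w^{D_i}$ in $\Psi_i$. When all $D_i=1$, part (a) below is the Fine--Herstein count of nilpotent matrices \cite{FH}. Part (b) is the source of our product formulas.

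\begin{lem}\label{lem:unimod}
\begin{enumerate}
\item[(a)] We have $|\mathcal U|=|\GL_k(\F)|\,q^{(k-1)D}$.
\item[(b)] Let $I$ be a set of $a$ indices, all with $D_i\ge1$, and let $\rho(\Psi)$ be the rank of the rows of $T(\Psi)$ indexed by $I$. For every integer $b\ge1$,
\[
\frac1{|\mathcal U|}\sum_{\Psi\in\mathcal U}\ \prod_{i=1}^{k-\rho(\Psi)-1}(1-q^{i-b})=\prod_{i=1}^{k-1}(1-q^{i-a-b}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $D_1\ge\dots\ge D_k$. Let $k_1$ be the number of positive $D_i$, and let $E\subseteq\F^k$ be spanned by the last $k-k_1$ unit vectors.

Take a subspace $J\subseteq\F^k$ of dimension $j$, together with an echelon basis. If a basis vector $\alpha$ has its first nonzero entry $\alpha_i=1$ in position $i$, replace the row $\Psi_i$ with $\sum_{i'\ge i}\alpha_{i'}w^{D_i-D_{i'}}\Psi_{i'}$. Doing this for all basis vectors at once multiplies $\Psi$ by a unitriangular matrix and respects the degree bounds, so it permutes $\mathcal U$. In the new $i$th row, the coefficient of $w^{D_i}$ is $\alpha T(\Psi)$. We conclude:
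\begin{itemize}
\item[$(*)$] If $J\cap E\ne0$, then no $\Psi\in\mathcal U$ satisfies $JT(\Psi)=0$, since one of the new rows would vanish. If $J\cap E=0$, then the matrices $\Psi\in\mathcal U$ with $JT(\Psi)=0$ are in bijection with a set of the same kind as $\mathcal U$, in which $j$ of the positive bounds are lowered by one.
\end{itemize}

We prove (a) by induction on $D$. The case $D=0$ is clear. If $D>0$, then $\det T(\Psi)$ is the coefficient of $w^D$ in $\det\Psi$, so $T(\Psi)$ has a nonzero left kernel. The sum of $(-1)^{\dim J}q^{\binom{\dim J}2}$ over the subspaces $J$ of a nonzero space is $0$. Add this identity over the left kernels of all $T(\Psi)$. There are $q^{j(k-k_1)}\qb{k_1}{j}$ subspaces $J$ of dimension $j$ with $J\cap E=0$, so $(*)$ and the induction hypothesis give
\[
|\mathcal U|+|\GL_k(\F)|\,q^{(k-1)D}\sum_{j=1}^{k_1}(-1)^jq^{\binom j2}\qb{k_1}{j}q^{j(1-k_1)}=0.
\]
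With the term $j=0$ included, the sum equals $\prod_{i=0}^{k_1-1}(1-q^{i+1-k_1})=0$ by the $q$-binomial theorem. The displayed sum is therefore $-1$, and (a) follows.

For (b), choose $\Psi\in\mathcal U$ uniformly, and let $J$ be supported on $I$. By $(*)$ and (a), the event $JT(\Psi)=0$ has probability $q^{-(k-1)\dim J}$. This is also the probability that $J$ lies in the left kernel of a uniformly random $a\times(k-1)$ matrix. By M\"obius inversion, $\rho(\Psi)$ is distributed as the rank of such a matrix.

Now $b-1$ random vectors span a space of dimension $n$ with probability $\prod_{i=1}^n(1-q^{i-b})$. Hence the left side of (b) is the probability that a random $a\times(k-1)$ matrix has rank $k-1$ after $b-1$ random rows are added. The right side is the probability that $a+b-1$ random vectors span $\F^{k-1}$. These are the same event.
\end{proof}

We return to modules graded by $\Z/r\Z$. All maps below preserve the grading, and all congruences are modulo $r$. For a partition $\mu$, put
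\[
V_\mu=\bigoplus_i\F[y]/(y^{\mu_i}),\qquad \varphi_\mu=\prod_{j\ge1}\prod_{i=1}^{m_j(\mu)}(1-q^{-i}),
\]
where the generators have degree $0$. A homogeneous Jordan basis shows that every nilpotent module of Jordan type $\mu$ generated in degree $0$ is isomorphic to $V_\mu$. The quotient of $\End V_\mu$ by its radical is the product of the matrix algebras of sizes $m_j(\mu)$ over $\F$, so
\begin{equation}\label{eq:aut}
|\Aut V_\mu|=q^{\dim\End V_\mu}\varphi_\mu.
\end{equation}

Let $C(\mu,\nu)$ be the number of generating subspaces of $V_\mu$ with Krylov type $\nu$. For such a subspace, the filtration by the spaces $U+\dots+y^jU$ has a quotient of dimension $n_{j+1}$ in degree $j$. Hence $C(\mu,\nu)\ne0$ forces $V_\mu$ and $V_\nu$ to have the same dimension in each degree.

For $\nu\vdash s$ with $k$ parts, put
\begin{equation}\label{eq:data}
D_i=\lfloor\nu_i/r\rfloor,\quad D=\sum_iD_i,\quad a=\#\{i:\nu_i\equiv0\},\quad
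\sigma=\sum_{i,i'}\#\{h:\nu_{i'}\le h\le\nu_i,\ h\equiv\nu_i\}.
\end{equation}

\begin{lem}\label{lem:sum}
For every integer $b\ge1$,
\[
\sum_{\mu\vdash s}\frac{C(\mu,\nu)}{|\Aut V_\mu|}\prod_{i=1}^{\ell(\mu)-1}(1-q^{i-b})
=\frac{q^{(k-1)D-\sigma}}{\varphi_\nu}\prod_{i=1}^{k-1}(1-q^{i-a-b}).
\]
\end{lem}

\begin{proof}
Let $P=\F[y]^k$. There are $|\GL_k(\F)|\,C(\mu,\nu)$ surjections $P\to V_\mu$ under which the image of $\F^k$ has Krylov type $\nu$. The group $\Aut V_\mu$ acts freely on them, and its orbits correspond to their kernels.

For a graded submodule $R\subseteq P$ of finite codimension, let $R_h\subseteq\F^k$ consist of the coefficients of $y^h$ in the elements of $R$ of polynomial degree at most $h$. These spaces increase with $h$. The image of $\F^k$ in $P/R$ has Krylov type $\nu$ if and only if
\begin{equation}\label{eq:lead}
\dim R_h=\#\{i:\nu_i\le h\}\qquad\text{for all }h\ge0.
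\end{equation}

We use a graded form of Forney's minimal bases \cite{Forney}. Call a $k\times k$ matrix $\Phi$ over $\F[y]$ \emph{reduced} if its $i$th row has degree $\nu_i$ and involves only exponents congruent to $\nu_i$, and if the leading coefficients of the rows are linearly independent. In that case
\begin{equation}\label{eq:degree}
\deg\sum_if_i\Phi_i=\max_i\,(\deg f_i+\nu_i)\qquad(f_i\in\F[y]),
\end{equation}
and the row module of $\Phi$ satisfies \eqref{eq:lead}. Conversely, suppose that $R$ satisfies \eqref{eq:lead}. Lift a basis of $\F^k$ adapted to the flag $(R_h)$ to homogeneous elements of $R$ of degrees $\nu_1,\dots,\nu_k$. This gives a reduced matrix. Its row module lies in $R$ and has the same spaces $R_h$, so it equals $R$.

By \eqref{eq:degree}, the reduced matrices with the same row module as $\Phi$ are the products $G\Phi$ of the following form. The entry $G_{ii'}$ is a linear combination of the powers $y^{h-\nu_{i'}}$ with $\nu_{i'}\le h\le\nu_i$ and $h\equiv\nu_i$, and the constant diagonal blocks, indexed by equal parts of $\nu$, are invertible. There are $q^\sigma\varphi_\nu$ such matrices $G$. Therefore
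\begin{equation}\label{eq:double}
\frac{|\GL_k(\F)|\,C(\mu,\nu)}{|\Aut V_\mu|}
=\frac{\#\{\Phi\text{ reduced}:\ P/P\Phi\cong V_\mu\}}{q^\sigma\varphi_\nu}.
\end{equation}

Write $\Phi_i=y^{\nu_i}\Psi_i(y^{-r})$, so that $\deg\Psi_i\le D_i$ and $\det\Phi=y^s\det\Psi(y^{-r})$. Then $\Phi$ is reduced with $y$ nilpotent on $P/P\Phi$ if and only if $\Psi\in\mathcal U$. In that case $P/P\Phi\cong V_\mu$ for a unique $\mu\vdash s$, and $\ell(\mu)=k-\operatorname{rank}\Phi(0)$. The $i$th row of $\Phi(0)$ is the $i$th row of $T(\Psi)$ if $\nu_i\equiv0$, and it is zero otherwise. The result now follows from \eqref{eq:double} and Lemma \ref{lem:unimod} with $I=\{i:\nu_i\equiv0\}$.
\end{proof}

\subsection{Lattices of a given type}

We first rewrite $\Kr_\theta$. Put $b_\theta(\nu)=k+e$, and note that $b_\theta(\nu)>d-s\theta>0$. Expressing the $q$-factorials in terms of $q^{-1}$ gives
\begin{equation}\label{eq:Kr}
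\Kr_\theta(\nu)=\frac{(q-1)\,q^{\,sd-b_\theta(\nu)-Q_\theta(\nu)}}{\varphi_\nu}\prod_{i=1}^{k-1}\bigl(1-q^{i-b_\theta(\nu)}\bigr).
\end{equation}
This remains true when $e<0$, because the factor with $i=b_\theta(\nu)$ then vanishes. For any function $\psi$ on $\Z$, telescoping along the rows of $\nu$ gives
\begin{equation}\label{eq:tele}
\sum_{j,j'}n_jn_{j'}\bigl(\psi(j-j'+1)-\psi(j-j')\bigr)=\sum_{i,i'}\sum_{h=0}^{\nu_{i'}-1}\bigl(\psi(\nu_i-h)-\psi(-h)\bigr).
\end{equation}

\begin{prop}\label{prop:type}
For every irrational $\theta<d/s$ and every $\nu\vdash s$, we have $W_\theta(\nu)=\Kr_\theta(\nu)$.
\end{prop}

\begin{proof}
Suppose first that no wall lies strictly between $\theta$ and $d/s$. Then $\lceil j\theta\rceil=\lceil jd/s\rceil$ for $1\le j\le s$, and $\lfloor j\theta\rfloor=\lfloor jd/s\rfloor$ for $0\le j<s$. Every integer has the form $is+jd$ with $0\le j<s$, so $S_\theta=\N$. The only normalized $\theta$-stable lattice is then $O$, and its type is $(s)$ because $O^{>0}_\theta=zO$. On the other side, $e=d-\sum_i\lceil\nu_id/s\rceil$ is negative unless $\nu=(s)$. For $\nu=(s)$ we have $e=0$, and \eqref{eq:tele} gives
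\[
Q_\theta(\nu)=\sum_{h=0}^{s-1}\bigl(\lceil(s-h)d/s\rceil+\lfloor hd/s\rfloor\bigr)=sd.
\]
Hence $\Kr_\theta((s))=1$, as required.

The walls form a discrete set. So it suffices to take a wall $\theta<d/s$ with denominator $r$, assume the result for $\theta_+$, and prove it for $\theta_-$. Fix $\nu$ and use the notation \eqref{eq:data}. A generating subspace of Krylov type $\nu$ has codimension $\sum_i\lceil\nu_i/r\rceil-k=D-a$ in $V^0$. Lemma \ref{lem:wall} therefore gives
\begin{equation}\label{eq:rec}
W_{\theta_-}(\nu)=q^{D-a}\sum_{\mu\vdash s}C(\mu,\nu)\Kr_{\theta_+}(\mu).
\end{equation}

Let $\bar Q$ be the value of \eqref{eq:tele} for $\psi(j)=\lfloor j\theta\rfloor$, and let
\[
b=d-\sum_i\lfloor\nu_i\theta\rfloor=d-\sum_jn_j\bigl(\lfloor j\theta\rfloor-\lfloor(j-1)\theta\rfloor\bigr)\ge1.
\]
The first differences of $\lfloor j\theta\rfloor$ have period $r$. Thus $\bar Q$ and $b$ depend only on the dimensions of the graded pieces of $V_\nu$, and they do not change if $\nu$ is replaced by any $\mu$ with $C(\mu,\nu)\ne0$.

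By \eqref{eq:sign}, for $|j|\le s$ we have
\[
\lceil j\theta_\pm\rceil=
\begin{cases}
\lfloor j\theta\rfloor&\text{if }j\equiv0\text{ and }\pm j\le0,\\
\lfloor j\theta\rfloor+1&\text{otherwise.}
\end{cases}
\]
For $\mu$ as above, it follows that $b_{\theta_+}(\mu)=b$ and $b_{\theta_-}(\nu)=a+b$. Using \eqref{eq:tele}, we also obtain
\begin{align*}
Q_{\theta_+}(\mu)-\bar Q&=\sum_{i,i'}\bigl(\#\{0\le h<\mu_{i'}:h\equiv0\}-\#\{\mu_i\le h<\mu_{i'}:h\equiv\mu_i\}\bigr)=\dim\End V_\mu,\\
Q_{\theta_-}(\nu)-\bar Q&=\sum_{i,i'}\bigl(1-\#\{0\le h<\nu_{i'}:h\le\nu_i,\ h\equiv\nu_i\}\bigr)=\sigma-kD.
\end{align*}
For the first line, note that the maps $1\mapsto y^h$ with $h\equiv0$ and $\max(0,\mu_{i'}-\mu_i)\le h<\mu_{i'}$ form a basis of the maps from $\F[y]/(y^{\mu_i})$ to $\F[y]/(y^{\mu_{i'}})$. For the second, note that exactly $D_i+1$ integers $h\in[0,\nu_i]$ satisfy $h\equiv\nu_i$.

Now insert \eqref{eq:Kr} and \eqref{eq:aut} into \eqref{eq:rec}, and apply Lemma \ref{lem:sum}:
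\begin{align*}
W_{\theta_-}(\nu)&=(q-1)\,q^{\,sd-b-\bar Q+D-a}\sum_\mu\frac{C(\mu,\nu)}{|\Aut V_\mu|}\prod_{i=1}^{\ell(\mu)-1}(1-q^{i-b})\\
&=\frac{(q-1)\,q^{\,sd-(a+b)-(\bar Q+\sigma-kD)}}{\varphi_\nu}\prod_{i=1}^{k-1}(1-q^{i-a-b})=\Kr_{\theta_-}(\nu).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{eq:general} and \eqref{eq:main}]
Let $\theta<d/s$ have denominator $r$. In Lemma \ref{lem:wall}(b), the lattice $M$ is $\theta$-stable exactly when $U=V^0$. If $M$ has $\theta_-$-type $\nu$, this means $\sum_i\lceil\nu_i/r\rceil=k$, that is, $\nu_1\le r$. For such $\nu$, the definition of $\Kr_{\theta_-}(\nu)$ involves $\lceil j\theta_-\rceil$ only for $j>-r$ with $|j|\le s$, and there it equals $\lceil j\theta\rceil$. So $\Kr_{\theta_-}(\nu)=\Kr_\theta(\nu)$, and Proposition \ref{prop:type} gives \eqref{eq:general}.

Now take $\theta=-1/p$. Then $S_\theta=\{is+jd:0\le j\le pi\}$ is generated by $s,s+d,\dots,s+pd$. For $\nu_1\le p$, we have $k=n_1$, $e=d+n_p$, and
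\[
Q_\theta(\nu)=-n_1n_p-\sum_{j=1}^{p-1}n_jn_{j+1},\qquad
\sum_{j<j'}m_jm_{j'}=\sum_{j=1}^{p-1}(n_j-n_{j+1})n_{j+1}.
\]
The exponent of $q$ in the definition of $\Kr_\theta(\nu)$ becomes $d(s-n_1)+\sum_{j\ge2}n_j^2=\sum_{j\ge2}n_j(n_j+d)$. This gives \eqref{eq:main}.
\end{proof}

\begin{rem}
For $0<\theta<1/s$, Proposition \ref{prop:type} concerns only the two moduli $s$ and $d$. That range belongs to the setting of Hikita \cite{Hikita} and Mellit \cite{Mellit}, and we claim only a new proof there.
\end{rem}

\section{The core partitions revisited}\label{sec:revisit}

We now turn from the sum to its individual terms.

\subsection{The weight of a core partition}

Let $\theta<d/s$ have denominator $r$, and let $\la$ be an $S_\theta$-core. Let $\mathcal F_\la$ be the set of functions $f:\Z\to\frac1r\Z$ such that, for all $a\in\Z$,
\[
f(a+s)=f(a)+1,\qquad f(a+d)\ge f(a)+\theta,\qquad f(a)\ge0\iff a\in\Delta_\la.
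\]
This set is finite, because $\la$ determines $\lfloor f\rfloor$. For $f\in\mathcal F_\la$ and $c\in\Z$, put
\begin{align*}
A(f)&=\#\{(a,h):0\le a<s,\ h\ge1,\ f(a+h)<f(a)\},\\
B(f)&=\#\{(a,h):0\le a<s,\ h\ge1,\ f(a+d+h)<f(a)+\theta\},\\
\gamma_f(c)&=\#\{a<c-d:f(a)=f(c)-\theta\}-\#\{a<c:f(a)=f(c)\},\\
Z(f)&=\{c:0\le c<s,\ f(c)\notin\Z,\ f(c)>f(c-d)+\theta\}.
\end{align*}

The next theorem completes the proofs of Theorems \ref{thm:main} and \ref{thm:general}. Its proof solves equations one degree at a time, as is done in \cite{GKM,LS,Piontkowski}. Products of a similar kind keep track of module generators in \cite{ORS}.

\begin{thm}\label{thm:weight}
For every $S_\theta$-core $\la$,
\[
N^{S_\theta}_\la(q)=\sum_{f\in\mathcal F_\la}q^{A(f)-B(f)}\prod_{c\in Z(f)}\bigl(1-q^{-\gamma_f(c)}\bigr).
\]
This expression lies in $\Z[q]$ and has value $1$ at $q=1$.
\end{thm}

\begin{proof}
By a \emph{chain} we mean a decreasing family $(L^t)_{t\in\frac1r\Z}$ of lattices with $xL^t=L^{t+1}$. Write $\gr^t=L^t/L^{t+1/r}$. A chain is \emph{good} if $uL^t\subseteq L^{t+\theta}$ for all $t$, and the induced map $\gr^{t-\theta}\to\gr^t$ is onto for all $t\notin\Z$.

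If $M$ is $\theta$-stable, then $(M^t_\theta)$ is good. Conversely, if $(L^t)$ is good, then $M=L^0$ is $\theta$-stable, and the surjectivity gives $L^t=M^t_\theta+L^{t+1/r}$. As in Lemma \ref{lem:wall}, it follows that $L^t=M^t_\theta$. So we must count the good chains for which $L^0$ has shape $\la$. The \emph{height function} $f(a)=\max\{t:a\in v(L^t)\}$ of such a chain belongs to $\mathcal F_\la$.

Fix $f\in\mathcal F_\la$. Let $L_f$ be the chain in which $L^t_f$ consists of the series supported on $\{a:f(a)\ge t\}$. Let $\mathcal G$ be the group of $\F((x))$-linear maps of the form
\[
gz^a=z^a+\sum_{h\ge1}g_{a,h}z^{a+h},\qquad g_{a+s,h}=g_{a,h}\in\F.
\]
Every chain with height function $f$ equals $gL_f$ for a unique $g\in\mathcal G$ such that $g_{a,h}=0$ whenever $f(a+h)\ge f(a)$. Indeed, $gz^a$ must be the vector of order $a$ in the reduced echelon basis of $L^{f(a)}$, and this choice works. These chains thus form one $\mathcal G$-orbit of size $q^{A(f)}$.

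Choose the $g_{a,h}$ with $0\le a<s$ independently and uniformly. This is the Haar measure on $\mathcal G$, so $gL_f$ is uniform on the orbit. Write
\[
g^{-1}ug\,z^a=z^{a+d}+\sum_{h\ge1}u_{a,h}z^{a+d+h}.
\]
Comparing coefficients shows that $u_{a,h}$ equals $g_{a,h}-g_{a+d,h}$ plus a function of the $g_{a',h'}$ with $h'<h$. The map $a\mapsto a+d$ is a single cycle on $\Z/s\Z$. Hence, conditionally on those earlier coefficients, any $s-1$ of $u_{0,h},\dots,u_{s-1,h}$ are independent and uniform. The average of $f(a+d+h)-f(a)$ over $0\le a<s$ is $(d+h)/s>\theta$, so at most $s-1$ of these $a$ satisfy $f(a+d+h)\le f(a)+\theta$. It follows that all the $u_{a,h}$ with $0\le a<s$ and $f(a+d+h)\le f(a)+\theta$ are jointly independent and uniform.

The chain $gL_f$ satisfies $uL^t\subseteq L^{t+\theta}$ for all $t$ exactly when $u_{a,h}=0$ for the $B(f)$ pairs with strict inequality. This has probability $q^{-B(f)}$. Assume that it holds, and let $0<t<1$. The matrix of $\gr^{t-\theta}\to\gr^t$ has rows indexed by $c\in f^{-1}(t)$ and columns indexed by $a\in f^{-1}(t-\theta)$. Its entry is $0$ if $a>c-d$, is $1$ if $a=c-d$, and is $u_{a,c-d-a}$ if $a<c-d$. The random entries of these $r-1$ matrices are all independent.

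Examine the rows in increasing order, and suppose that the rows before $c$ are linearly independent. They are supported on the columns $a<c-d$. If $f(c-d)=t-\theta$, then row $c$ has a $1$ in a new column, so it is independent of them. Otherwise row $c$ is a uniform vector supported on the columns $a<c-d$, and it avoids their span with probability $1-q^{-\gamma_f(c)}$. If the earlier rows can never be independent, then an earlier factor is already zero. Since $\gamma_f$ has period $s$, multiplying these probabilities gives the formula.

The formula is a Laurent polynomial with integer coefficients that takes integer values at all primes, so it is a polynomial. Its value at $q=1$ is the number of $f$ with $Z(f)=\emptyset$, that is, with $L_f$ good. All the $L_f$ have the same term $L^0_f=M$, and $M$ is $\theta$-stable because $\la$ is an $S_\theta$-core. The only good chain with this term is $(M^t_\theta)$, and it has the form $L_f$. So the value is $1$.
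\end{proof}

For two moduli we recover the known weight. Together with \eqref{eq:main}, this gives a self-contained proof of Theorem \ref{thm:AHJ}.

\begin{cor}
If $S=\{s,s+d\}$, then $N^S_\la(q)=q^{\skl(\la)}$ for every $S$-core $\la$.
\end{cor}

\begin{proof}
Here $\theta=-1$ and $r=1$, so $\mathcal F_\la$ has one element $f$, and $Z(f)=\emptyset$. The inequality defining $B(f)$ reads $f(a+s+d+h)<f(a)$. Hence $A(f)-B(f)$ counts the pairs $a<c\le a+s+d$ with $f(c)<f(a)$, up to translation by $s$. Translate so that $f(c)=-1$. The conditions then say that $a\in\Delta_\la$, and that $c$ is the largest element of $\beta(\la)$ in its class modulo $s$. Since the hook length $s+d$ does not occur, these pairs are the boxes counted by $\skl(\la)$.
\end{proof}

\begin{example}\label{ex:789}
With three moduli, the weight need not be a power of $q$. Take the $(7,8,9)$-core $\la=(7,7,2,2,2,2,2)$, with $s=7$, $d=1$, and $\theta=-1/2$. The nonzero terms of Theorem \ref{thm:weight} have
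\[
(2f(0),\dots,2f(6))=(0,0,-1,\epsilon,-2,-3,\epsilon'),\qquad(\epsilon,\epsilon')=(-2,-4),\ (-1,-4),\ (-2,-3).
\]
They give $N^S_\la(q)=q^{10}+q^{12}(1-q^{-1})+q^{12}(1-q^{-2})=2q^{12}-q^{11}$.
\end{example}

\subsection{Other sets of moduli}

The semigroups in the next proposition are known as proportionally modular semigroups (see \cite{RGU}). We include the standard continued fraction argument, since it produces the value of $\theta$.

\begin{prop}
Let $p\ge1$, and let $t_0,\dots,t_p$ be positive integers such that $\gcd(t_0,t_1)=1$ and $c_i=(t_{i-1}+t_{i+1})/t_i$ is an integer for $0<i<p$. Then they generate a semigroup of the form $S_\theta$ with $\theta$ rational. Hence Theorem \ref{thm:general} applies to the $(t_0,\dots,t_p)$-cores.
\end{prop}

\begin{proof}
If $c_i=1$, then $t_i=t_{i-1}+t_{i+1}$, and deleting $t_i$ preserves both the semigroup and the hypotheses. So assume that all $c_i\ge2$. Put $s=t_0$, $d=t_1$, $v_0=(1,0)$, $v_1=(0,1)$, and $v_{i+1}=c_iv_i-v_{i-1}$. Then $\det(v_i,v_{i+1})=1$, and the second coordinates of the $v_i$ increase strictly. So the cones spanned by consecutive vectors subdivide the cone spanned by $v_0$ and $v_p$, and the $v_i$ generate all of its integer points.

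Write $v_p=(-m,r)$ and $\theta=m/r$. The cone is then $\{(i,j):j\ge0,\ i+j\theta\ge0\}$. The map $(i,j)\mapsto is+jd$ sends $v_0,\dots,v_p$ to $t_0,\dots,t_p$, so these numbers generate $S_\theta$. Finally, $t_p>0$ gives $\theta<d/s$.
\end{proof}

For example, the sequence $(9,7,5,13)$ gives $s=9$, $d=7$, and $\theta=4/7$. Some condition on the moduli is needed, as we now show.

\begin{prop}\label{prop:nonpoly}
There are a set $S$ of nine positive integers with greatest common divisor $1$ and an $S$-core $\la$ such that $N^S_\la(q)$ is not a polynomial in $q$.
\end{prop}

\begin{proof}
Let $(a_1,a_2,a_3)=(0,10,30)$ and $(b_1,b_2,b_3)=(1000,1100,1300)$, with indices modulo $3$. Put
\[
S=\{b_i-a_i-1,\ b_i-a_i-2,\ b_{i+1}-a_i-2:\ i=1,2,3\},\qquad
\Delta_\la=\{a_1,a_2,a_3\}\cup\{n\ge900:n\ne b_1,b_2,b_3\}.
\]
Every $t\in S$ exceeds $900$ and is not divisible by $10$, so $\la$ is an $S$-core.

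To six series $g_i,\xi_j\in1+zO$, taken modulo $z^{1301}$, attach the lattice
\[
M=\sum_{i=1}^3\F z^{a_i}g_i+\{\phi\in z^{900}O:\ [z^{b_j}]\,\phi\xi_j=0\text{ for }j=1,2,3\},
\]
where $[z^h]$ extracts a coefficient. This maps onto the lattices of shape $\la$, and each fiber is an affine space whose dimension depends only on $\la$. The condition $z^tM\subseteq M$ says that $[z^h]\,g_i\xi_j=0$ for all $i,j$, where $h=b_j-a_i-t$.

Write $t=b_{j'}-a_{i'}-\epsilon$ with $\epsilon\in\{1,2\}$. Then $h=(b_j-b_{j'})-(a_i-a_{i'})+\epsilon$. The integer $h$ is nonzero and determines both differences, and a nonzero difference determines its two indices. Equations with $h<0$ are vacuous. For a fixed $h>2$, the equations all share the same $i$ or all share the same $j$. The distinct ones are therefore independent affine conditions on the coefficients of $z^h$ in the six series, and together they contribute a fixed power of $q$.

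The equations with $h=1$ say that $[z]\,g_i=\alpha_i$ and $[z]\,\xi_i=-\alpha_i$ for some $\alpha_i\in\F$. Those with $h=2$ then read
\[
[z^2]\,g_i+[z^2]\,\xi_i=\alpha_i^2,\qquad [z^2]\,g_i+[z^2]\,\xi_{i+1}=\alpha_i\alpha_{i+1}.
\]
They have $q$ solutions if $\sum_i\alpha_i^2=\sum_i\alpha_i\alpha_{i+1}$, and none otherwise. With $X=\alpha_1-\alpha_3$ and $Y=\alpha_2-\alpha_3$, this condition is $X^2-XY+Y^2=0$. So there is an integer $n$, independent of $q$, such that $N^S_\la(q)=q^n(2q-1)$ for $q\equiv1\pmod3$ and $N^S_\la(q)=q^n$ for $q\equiv2\pmod3$.
\end{proof}

\section{Concluding remarks}

By Theorem \ref{thm:weight}, the sum $\sum_\la t^{\ell(\la)}N^S_\la(q)$ over the $(s,s+d,\dots,s+pd)$-cores is an explicit polynomial in $q$ and $t$. We have evaluated it in closed form only at $t=q$. We do not know whether its coefficients are always nonnegative, and Example \ref{ex:789} shows that this would require cancellation between different cores. We also leave open the problem of finding a natural statistic on rational Motzkin paths whose generating function is the right side of \eqref{eq:main}.

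\end{document}
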